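\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\Lambda_{(k)}}
\newcommand{\Bk}{\mathcal{B}_k}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pirr}{\mathcal{P}_{\mathrm{irr}}}
\newcommand{\vr}{\vec{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}[1]{s^{(k)}_{#1}}

\begin{document}

\title[A maximum principle for alcove walks]{Rectangle Schur functions, a maximum principle and the minimal boundary of the $k$-bounded partition poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lecouvey and Tarrago on nonnegative specializations of $k$-Schur functions and central alcove walks. The Desnanot--Jacobi identity for rectangle Schur functions is treated as a Dirichlet problem on a triangle. Its maximum principle gives the uniqueness of the specializations, and its harmonic measure is the drift of the walks. Degenerate parameters need no separate treatment, and the positivity of the $k$-Littlewood--Richardson coefficients is not used.
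\end{abstract}

\maketitle

\section{Introduction}

The minimal boundary of a rooted graded graph is the set of its extremal normalized nonnegative harmonic functions. For the Young graph one obtains the Thoma simplex. Its points can also be read as specializations of symmetric functions which are nonnegative on Schur functions, as infinite totally nonnegative Toeplitz matrices, or as central random walks on partitions (see \cite{Ker}).

Lecouvey and Tarrago \cite{LT} established the corresponding picture for the graph $\Bk$ of $k$-bounded partitions, whose paths are the reduced alcove paths in a Weyl chamber of type $A_k$. The relevant algebra is $\Lk=\R[h_1,\dots,h_k]$, with its basis of $k$-Schur functions. Call an algebra morphism $\Lk\to\R$ \emph{nonnegative} when it is so on this basis. Such morphisms are parametrized by their values on the Schur functions of the rectangles $R_a=((k+1-a)^a)$, $1\le a\le k$.

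A parametrization of this kind was first found by Rietsch \cite{Ri} for finite Toeplitz matrices, by applying the Perron--Frobenius theorem in quantum cohomology. Lam and Rietsch \cite{LR} then related it to the homology of the affine Grassmannian. In \cite{LT}, the Perron--Frobenius theorem is applied to a matrix $\Phi$ which represents multiplication by $h_1$ (see \cite{GLT} for such matrices in other types). That proof requires an irreducibility criterion for $\Phi$, the fact that $h_1$ is a primitive element of a field extension, and a topological argument to reach the degenerate parameters. Two symmetries of $\Phi$ then give the drift of the walks. It also relies on Lam's geometric theorems \cite{Lam} that the product and the coproduct of $k$-Schur functions have nonnegative coefficients.

We keep from these works the use of the Perron--Frobenius theorem to construct morphisms. The other ingredients just listed become unnecessary once we consider all the rectangles $(m^a)$ with $a+m\le k+1$. Their Schur functions $Q_{a,m}$ satisfy
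\begin{equation}\label{Qintro}
Q_{a,m}^2=Q_{a+1,m}\,Q_{a-1,m}+Q_{a,m+1}\,Q_{a,m-1}.
\end{equation}
They equal $1$ on two sides of the triangle of indices, and are the $s_{R_a}$ on the third side. Since \eqref{Qintro} expresses each nonnegative value as an increasing homogeneous function of its four neighbors, uniqueness follows from a maximum principle. After division by $2Q_{a,m}^2$, the two terms on the right of \eqref{Qintro} are the transition probabilities of a random walk in the triangle. We show that the exit probabilities of this walk are the coordinates of the drift of the alcove walk.

In this way we prove the main theorem of \cite{LT}, stated as follows. Morphisms and harmonic functions carry the topology of pointwise convergence.

\begin{theorem}\label{main}
\
\begin{enumerate}
\item For every $\vr\in\R_{\ge0}^k$, exactly one nonnegative morphism $\varphi_{\vr}$ sends $s_{R_a}$ to $r_a$ for all $a$.
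\item The map $\vr\mapsto\varphi_{\vr}$ is a homeomorphism onto the set of nonnegative morphisms. For all $\vr$ and $1\le j\le k$, the number $\varphi_{\vr}(h_j)$ is the Perron--Frobenius eigenvalue of the explicit matrix $\Phi_j(\vr)$ of \eqref{Phi}.
\item This map identifies the minimal boundary of $\Bk$ with
\[
\Sk=\{\vr\in\R_{\ge0}^k\mid\varphi_{\vr}(h_1)=1\},
\]
and a rescaling of the coordinates is a homeomorphism between $\Sk$ and the simplex $\{\vr\in\R_{\ge0}^k\mid r_1+\dots+r_k=1\}$.
\item Each $\vr\in\Sk$ defines a central random walk $(v_n)_{n\ge0}$ on affine Grassmannian elements, and $v_n/n$ converges almost surely to a deterministic vector. The coordinates of this drift are obtained by applying $\varphi_{\vr}$ to rational fractions in the $k$-Schur functions. As functions of $\vr$, they are continuous and rational on $\Sk$.
\end{enumerate}
\end{theorem}

Rationality has the meaning it has in \cite[\S7.1]{LT}, where our $\Sk$ is written $\overline U_1$: the function agrees with a quotient of polynomials in $\vr$ on a dense open subset of $\Sk$. We prove it on each face of $\Sk$ as well. We also show that the minimal boundary can be identified with a Euclidean simplex in such a way that the drift becomes linear (Proposition \ref{driftparam}). As in \cite{LT}, Rietsch's parametrization follows.

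\begin{corollary}\label{toeplitz}
The southwest corner minors of sizes $1,\dots,k$ define a homeomorphism from the set of totally nonnegative lower unitriangular Toeplitz matrices of size $k+1$ onto $\R_{\ge0}^k$.
\end{corollary}

The relations \eqref{Qintro} are classical and form the $Q$-system of type $A$ of Kirillov and Reshetikhin \cite{KR}. Uniqueness theorems for positive solutions are known for the related $Y$-systems (see \cite{HR}). The earlier argument closest to our uniqueness proof is Rietsch's second proof of her parametrization \cite{Ri2}. It identifies the totally positive points of strata of the Peterson variety with critical points of convex functions attached to quivers (see also \cite{Ri3}). To our knowledge, the use of a maximum principle in this problem and the description of the drift by exit probabilities are new.

Section 2 collects the facts we quote and relates harmonic functions to morphisms. Assertions (1) to (3) are proved in Section 3, and assertion (4) in Section 4. Section 5 contains the two consequences mentioned above. We assume $k\ge2$, since $\mathcal{B}_1$ is a half-line and everything is then immediate.

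\section{The graph $\Bk$ and its harmonic functions}

\subsection{Partitions and alcoves}

General references are \cite{LLMSSZ} and \cite{Mac}. A partition is $k$-bounded when its parts are at most $k$. These partitions are in bijection with the $(k+1)$-cores and with the affine Grassmannian elements of type $A_k^{(1)}$ \cite{LM1}, hence with the alcoves of the dominant Weyl chamber. Write $A_\lambda$ for the alcove of $\lambda$. The graph $\Bk$ has an arrow $\lambda\to\mu$ when $A_\lambda$ and $A_\mu$ are adjacent and their common wall separates $A_\mu$ from the fundamental alcove $A_\emptyset$. Every $\lambda$ is the end of a path of length $|\lambda|$ starting at $\emptyset$.

Let $\lambda\cup\mu$ be the partition whose parts are those of $\lambda$ and those of $\mu$. Dividing by $a$ the multiplicity of the part $k+1-a$, we write each $k$-bounded partition uniquely as
\[
\lambda=\widetilde\lambda\cup R_1^{\cup p_1(\lambda)}\cup\dots\cup R_k^{\cup p_k(\lambda)},
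\]
where $\widetilde\lambda$ has fewer than $a$ parts equal to $k+1-a$, for every $a$. The $k!$ possible partitions $\widetilde\lambda$ form the set $\Pirr$. We put $p(\lambda)=(p_1(\lambda),\dots,p_k(\lambda))$.

\subsection{Facts on $k$-Schur functions}

The $k$-Schur functions $\ks{\lambda}$, $\lambda\in\Bk$, form a basis of $\Lk$, with $\ks{\lambda}$ homogeneous of degree $|\lambda|$. We use four standard facts, all of which have combinatorial proofs.

\begin{itemize}
\item[(F1)] \emph{Pieri rule} \cite[Theorem 29]{LM2}. For $1\le j\le k$,
\[
h_j\ks{\lambda}=\sum_{\mu\in W_j(\lambda)}\ks{\mu},
\]
where $W_j(\lambda)$ is the set of $\mu$ such that $\mu/\lambda$ is a weak horizontal strip of size $j$. All we need to know is that each $\mu\in W_j(\lambda)$ is the end of a path of length $j$ starting at $\lambda$, and that $W_1(\lambda)=\{\mu\mid\lambda\to\mu\}$.
\item[(F2)] \emph{Small shapes} \cite{LM1,LM2}. If all the hook lengths of $\mu$ are at most $k$, then $\ks{\mu}=s_\mu$, and $\lambda\to\mu$ for every partition $\lambda$ obtained by removing one box from $\mu$.
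\item[(F3)] \emph{Factorization} \cite[Theorem 40]{LM2}. We have $s_{R_a}\ks{\lambda}=\ks{\lambda\cup R_a}$.
\item[(F4)] \emph{Translations} \cite{BBTZ}. We have $A_{\lambda\cup R_a}=A_\lambda+\Lambda_a$, where $\Lambda_1,\dots,\Lambda_k$ are the fundamental weights, numbered from the appropriate end of the Dynkin diagram.
\end{itemize}

A linear form on $\Lk$ is called nonnegative when it is nonnegative on every $\ks{\lambda}$. The following observation will be used twice.

\begin{lemma}\label{eigen}
Let $f$ be a nonzero nonnegative linear form. Assume that there are reals $c_1,\dots,c_k$ with $f(h_jg)=c_jf(g)$ for all $j$ and all $g\in\Lk$. Then $f(1)>0$, and $f/f(1)$ is a nonnegative morphism sending $h_j$ to $c_j$.
\end{lemma}

\begin{proof}
Let $\chi$ be the morphism sending $h_j$ to $c_j$. The forms $f$ and $f(1)\chi$ agree on the monomials in the $h_j$, so they are equal. In particular $f(1)\ne0$.
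\end{proof}

\subsection{The minimal boundary}

A function $f$ on $\Bk$ is harmonic if $f(\lambda)=\sum_{\lambda\to\mu}f(\mu)$ for all $\lambda$. We identify $f$ with the linear form $\ks{\lambda}\mapsto f(\lambda)$. By (F1), harmonicity then means that $f(h_1g)=f(g)$ for all $g$. A nonnegative harmonic function is bounded by its value at $\emptyset$. Those with $f(\emptyset)=1$ thus form a compact convex subset of $[0,1]^{\Bk}$, and the minimal boundary is the set of its extreme points.

The next proof is the usual proof of the Kerov--Vershik ring theorem (see \cite{GO}). We apply it to the generators $h_j$ only, so that the Pieri rule is all the positivity it requires.

\begin{proposition}\label{ring}
The minimal boundary of $\Bk$ is the set of nonnegative morphisms $\varphi$ such that $\varphi(h_1)=1$.
\end{proposition}

\begin{proof}
Let $f$ be extreme and set $f_j(g)=f(h_jg)$. This form is harmonic, and (F1) gives
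\[
0\le f_j(\ks{\lambda})\le f(h_1^j\ks{\lambda})=f(\ks{\lambda}).
\]
So $f_j$ and $f-f_j$ are nonnegative and harmonic, and extremality forces $f_j$ to be a multiple of $f$. By Lemma \ref{eigen}, $f$ is a morphism, and $f(h_1)=f(1)=1$.

Conversely, a nonnegative morphism $\varphi$ with $\varphi(h_1)=1$ is harmonic. By Choquet's theorem, it is the expectation of a random extreme point $\psi$. Since $\psi$ is a morphism, $\psi(h_j)$ has mean $\varphi(h_j)$ and variance $\varphi(h_j^2)-\varphi(h_j)^2=0$. Hence $\psi=\varphi$ almost surely, and $\varphi$ is extreme.
\end{proof}

\section{Parametrization of the nonnegative morphisms}

\subsection{The matrices $\Phi_j$}\label{matrices}

Fix $\vr\in\R_{\ge0}^k$ and write $\vr^{\,p}=\prod_a r_a^{p_a}$, with $0^0=1$. Let $E_{\vr}$ be the space of linear forms $f$ such that $f(s_{R_a}g)=r_af(g)$ for all $a$ and $g$. By (F3), these are exactly the forms satisfying
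\begin{equation}\label{extend}
f(\ks{\lambda})=\vr^{\,p(\lambda)}f(\ks{\widetilde\lambda})\qquad(\lambda\in\Bk).
\end{equation}
So the values $f(\ks{\kappa})$, $\kappa\in\Pirr$, are coordinates on $E_{\vr}$, and $f$ is nonnegative if and only if its coordinates are. The operators $f\mapsto f(h_j\,\cdot)$ preserve $E_{\vr}$ and commute. By (F1), they act on columns of coordinates by the nonnegative matrices
\begin{equation}\label{Phi}
\Phi_j(\vr)_{\kappa,\nu}=\sum_{\mu\in W_j(\kappa),\ \widetilde\mu=\nu}\vr^{\,p(\mu)}\qquad(\kappa,\nu\in\Pirr).
\end{equation}
The matrix $\Phi$ of \cite{LT} is the transpose of $\Phi_1$.

Let $\rho(M)$ be the spectral radius of a matrix $M$. We use the Perron--Frobenius theorem in the form valid for every nonnegative matrix, irreducible or not: $\rho(M)$ is an eigenvalue of $M$ and has a nonnegative eigenvector. The construction of a common eigenvector below is a standard one for commuting operators on a cone (see \cite{KrRu}).

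\begin{proposition}\label{exist}
For each $j$, there is a nonnegative morphism $\varphi$ with $\varphi(s_{R_a})=r_a$ for all $a$ and $\varphi(h_j)=\rho(\Phi_j(\vr))$.
\end{proposition}

\begin{proof}
The set $C=\{X\ge0\mid\Phi_jX=\rho(\Phi_j)X\}$ is a nonzero closed convex cone, stable under $\Phi_1,\dots,\Phi_k$. For any $i$, the map
\[
X\longmapsto (X+\Phi_iX)/\|X+\Phi_iX\|_1
\]
has a fixed point in $\{X\in C\mid\|X\|_1=1\}$ by Brouwer's theorem. This point is an eigenvector of $\Phi_i$. The intersection of $C$ with the corresponding eigenspace is again a nonzero closed convex cone stable under $\Phi_1,\dots,\Phi_k$. Shrinking $C$ in this way for $i=1,\dots,k$, we get a common eigenvector in $C$. By Lemma \ref{eigen}, a multiple of it is a nonnegative morphism $\varphi\in E_{\vr}$, and $\varphi$ has the required values.
\end{proof}

\subsection{The maximum principle}

Consider the triangle and its interior
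\[
\T=\{(a,m)\in\mathbb{Z}_{\ge0}^2\mid a+m\le k+1\},\qquad
\T^\circ=\{(a,m)\in\mathbb{Z}_{\ge1}^2\mid a+m\le k\}.
\]
We order $\T$ coordinatewise, and put $\eps_1=(1,0)$, $\eps_2=(0,1)$, $o=(1,1)$ and $z_a=(a,k+1-a)$. The set $\T\setminus\T^\circ$ consists of $z_1,\dots,z_k$ and of points on the two axes.

For $x=(a,m)\in\T$, let $Q_x=s_{(m^a)}$, which is a $k$-Schur function by (F2). Thus $Q_x=1$ on the axes, $Q_{1,m}=h_m$ and $Q_{z_a}=s_{R_a}$. The Jacobi--Trudi formula reads $Q_{a,m}=\det(h_{m+i-j})_{1\le i,j\le a}$. The Desnanot--Jacobi identity for the determinant $Q_{a+1,m}$ therefore gives \eqref{Qintro}, that is,
\begin{equation}\label{Q}
Q_x^2=\sum_{i=1}^2Q_{x+\eps_i}Q_{x-\eps_i}\qquad(x\in\T^\circ).
\end{equation}

Every nonnegative morphism $\varphi$ has the following property:
\begin{equation}\label{star}
\varphi(Q_x)\ge0\text{ on }\T,\ \text{ and }\ D(\varphi):=\{x\mid\varphi(Q_x)>0\}\text{ is a lower set of }\T.
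\end{equation}
Indeed, $\varphi(\ks{\mu})\le\varphi(h_1)\varphi(\ks{\lambda})$ whenever $\lambda\to\mu$, by (F1). So vanishing propagates along paths. When $y\le x$, there is a path from the rectangle of $y$ to that of $x$ by (F2).

\begin{lemma}\label{support}
If a morphism $\varphi$ satisfies \eqref{star}, then $D(\varphi)$ consists of the points on the axes and of the points lying below some $z_a$ with $\varphi(s_{R_a})>0$.
\end{lemma}

\begin{proof}
These points belong to $D(\varphi)$ by \eqref{star}. Conversely, if $x\in D(\varphi)\cap\T^\circ$, then \eqref{Q} shows that $x+\eps_1$ or $x+\eps_2$ is in $D(\varphi)$. Repeating this step, we reach some $z_a\in D(\varphi)$.
\end{proof}

\begin{proposition}\label{unique}
Two morphisms $\varphi$ and $\psi$ which satisfy \eqref{star} and agree on $s_{R_1},\dots,s_{R_k}$ are equal.
\end{proposition}

\begin{proof}
By Lemma \ref{support}, they have the same set $D$. Let $c$ be the maximum of $\psi(Q_x)/\varphi(Q_x)$ on $D$, so that $\psi(Q_y)\le c\,\varphi(Q_y)$ for all $y\in\T$. Suppose $c>1$, and let $x$ be maximal among the points of $D$ where the ratio is $c$. Then $x\in\T^\circ$, since $\varphi(Q_y)=\psi(Q_y)$ outside $\T^\circ$. By \eqref{Q}, there is an index $i$ with $x\pm\eps_i\in D$. For this index, the maximality of $x$ gives $\psi(Q_{x+\eps_i})<c\,\varphi(Q_{x+\eps_i})$. Therefore
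\[
\psi(Q_x)^2=\sum_{i}\psi(Q_{x+\eps_i})\psi(Q_{x-\eps_i})
<c^2\sum_i\varphi(Q_{x+\eps_i})\varphi(Q_{x-\eps_i})=c^2\varphi(Q_x)^2,
\]
which contradicts the choice of $x$. So $c\le1$. By symmetry, $\varphi$ and $\psi$ agree on all the $Q_x$, and these include $h_1,\dots,h_k$.
\end{proof}

\subsection{Proof of assertions (1), (2) and (3)}

Propositions \ref{exist} and \ref{unique} give (1). By uniqueness, the morphism of Proposition \ref{exist} does not depend on $j$. Hence
\begin{equation}\label{PF}
\varphi_{\vr}(h_j)=\rho(\Phi_j(\vr))\qquad\text{for all }\vr\in\R_{\ge0}^k\text{ and }1\le j\le k.
\end{equation}
The spectral radius is a continuous function of the matrix, so $\vr\mapsto\varphi_{\vr}$ is continuous. Its inverse is evaluation at the $s_{R_a}$, which is also continuous. This proves (2).

Set $t(\vr)=\varphi_{\vr}(h_1)$. By Proposition \ref{ring}, the minimal boundary corresponds to $\Sk=\{t=1\}$. Let $c>0$ act on $\R^k_{\ge0}$ by $c\cdot\vr=(c^{|R_a|}r_a)_a$. The morphism $\ks{\lambda}\mapsto c^{|\lambda|}\varphi_{\vr}(\ks{\lambda})$ is nonnegative, so it is $\varphi_{c\cdot\vr}$. Thus $t(c\cdot\vr)=c\,t(\vr)$, and in particular $t(0)=0$. For $\vr\ne0$ we have $t(\vr)>0$ by Lemma \ref{support}. Each nonzero orbit therefore meets $\Sk$ exactly once. It also meets the compact simplex $\{r_1+\dots+r_k=1\}$ exactly once. So $\vr\mapsto t(\vr)^{-1}\cdot\vr$ is a continuous bijection from this simplex to $\Sk$, hence a homeomorphism. This proves (3). \qed

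\section{Markov chains on rectangles and on alcoves}

\subsection{A random walk in the triangle}

Let $\vr\in\R_{\ge0}^k$ be nonzero. Put $D=D(\varphi_{\vr})$ and $D^\circ=D\cap\T^\circ$. By Lemma \ref{support}, these sets contain $o$ and depend only on which $r_a$ vanish. For $x\in D^\circ$ and $i=1,2$, set
\begin{equation}\label{P}
P(x,x+\eps_i)=P(x,x-\eps_i)=\frac{\varphi_{\vr}(Q_{x+\eps_i}Q_{x-\eps_i})}{2\,\varphi_{\vr}(Q_x)^2},
\end{equation}
and $P(x,y)=0$ for all other $y$. These are transition probabilities by \eqref{Q}, and $P(x,y)>0$ implies $y\in D$.

Let $(Y_n)$ be the Markov chain on $D$ with these transitions, started at $o$ and stopped at the first time $\tau$ when it leaves $D^\circ$. Until that time, the sum of its coordinates performs a simple symmetric random walk, so $\tau$ is almost surely finite. Define
\[
\pi_a(\vr)=\mathbb{P}(Y_\tau=z_a),\qquad\pi(\vr)=(\pi_1(\vr),\dots,\pi_k(\vr)).
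\]

\begin{lemma}\label{cont}
We have $\sum_a|R_a|\,\pi_a(\vr)=1$, and $\pi$ is continuous on $\R_{\ge0}^k\setminus\{0\}$.
\end{lemma}

\begin{proof}
Each step changes one coordinate of $Y_n$ symmetrically, so the product of the two coordinates is a bounded martingale. This product is $1$ at $o$, is $0$ on the axes and is $|R_a|$ at $z_a$. The identity follows.

Next, $\pi_a(\vr)$ is the sum of the probabilities of the trajectories from $o$ to $z_a$. If such a trajectory has positive probability for $\vr$, then its probability is continuous at $\vr$, by \eqref{P} and assertion (2). By Fatou's lemma, each $\pi_a$ is lower semicontinuous. Since $\sum_a|R_a|\pi_a$ is constant, each $\pi_a$ is also upper semicontinuous.
\end{proof}

For $\theta\in\R^k$, write $\vr e^\theta=(r_ae^{\theta_a})_a$. Let $\langle\cdot,\cdot\rangle$ be the standard scalar product on $k$-tuples.

\begin{lemma}\label{grad}
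As $\theta\to0$, we have $\log t(\vr e^\theta)=\log t(\vr)+\langle\pi(\vr),\theta\rangle+o(|\theta|)$.
\end{lemma}

\begin{proof}
The parameters $\vr$ and $\vr e^\theta$ have the same set $D$. For $x\in D$, put
\[
u(x)=\log\frac{\varphi_{\vr e^\theta}(Q_x)}{\varphi_{\vr}(Q_x)}.
\]
Then $u=0$ on the axes, and $u(z_a)=\theta_a$ when $z_a\in D$. For $x\in D^\circ$, apply $\varphi_{\vr e^\theta}$ to \eqref{Q} and divide by $\varphi_{\vr}(Q_x)^2$. This gives
\begin{equation}\label{jensen}
e^{2u(x)}=\sum_i2P(x,x+\eps_i)\,e^{u(x+\eps_i)+u(x-\eps_i)},
\end{equation}
where terms of weight zero are omitted. The weights add up to $1$, so the convexity of the exponential yields $u(x)\ge\sum_yP(x,y)u(y)$. Thus $u(Y_n)$ is a bounded supermartingale, and
\[
u(o)\ge\mathbb{E}\,u(Y_\tau)=\langle\pi(\vr),\theta\rangle.
\]
Combining this with the same inequality for $\vr$ and $\vr e^\theta$ exchanged, we get
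\begin{equation}\label{sandwich}
\langle\pi(\vr),\theta\rangle\le\log\frac{t(\vr e^\theta)}{t(\vr)}\le\langle\pi(\vr e^\theta),\theta\rangle.
\end{equation}
The lemma now follows from the continuity of $\pi$.
\end{proof}

\subsection{Drift of the central alcove walks}

Let $\vr\in\Sk$. Since $\varphi_{\vr}$ is harmonic, there is a Markov chain $(\lambda_n)$ on $\Bk$ which starts at $\emptyset$ and follows an arrow $\lambda\to\mu$ with probability $\varphi_{\vr}(\ks{\mu})/\varphi_{\vr}(\ks{\lambda})$. It never visits a zero of $\varphi_{\vr}$. Every path from $\emptyset$ to $\lambda$ has probability $\varphi_{\vr}(\ks{\lambda})$. This includes the paths through a zero of $\varphi_{\vr}$, because vanishing propagates. The probability of a path thus depends only on its end, which means that the chain is central. Let $v_n$ be the center of the alcove $A_{\lambda_n}$.

We pass from Lemma \ref{grad} to a law of large numbers by the usual exponential bound of large deviation theory (see \cite{El}).

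\begin{theorem}\label{LLN}
For every $\vr\in\Sk$, almost surely $v_n/n\to\sum_{a=1}^k\pi_a(\vr)\Lambda_a$.
\end{theorem}

\begin{proof}
By (F4), the difference $v_n-\sum_ap_a(\lambda_n)\Lambda_a$ takes finitely many values. It suffices to prove that $p_a(\lambda_n)/n\to\pi_a(\vr)$ for each $a$.

Let $\theta\in\R^k$, and let $f\in E_{\vr e^\theta}$ be the form with coordinates $X=(\varphi_{\vr}(\ks{\kappa}))_{\kappa\in\Pirr}$. By \eqref{extend}, $f(\ks{\lambda})=e^{\langle\theta,p(\lambda)\rangle}\varphi_{\vr}(\ks{\lambda})$. The coefficient of $\ks{\lambda}$ in $h_1^n$ counts the paths of length $n$ from $\emptyset$ to $\lambda$. Hence
\[
\mathbb{E}\,e^{\langle\theta,p(\lambda_n)\rangle}=f(h_1^n)=\bigl(\Phi_1(\vr e^\theta)^nX\bigr)_\emptyset\le t(\vr e^\theta)^n\,e^{o(n)},
\]
by \eqref{PF} and the formula $\rho(M)=\lim\|M^n\|^{1/n}$.

Fix $a$ and $\eta>0$. Take $\theta_a=\pm\delta$ and $\theta_b=0$ for $b\ne a$. By Lemma \ref{grad}, for $\delta>0$ small enough and for both signs,
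\[
\log t(\vr e^\theta)\le\pm\delta\,\pi_a(\vr)+\delta\eta/2.
\]
Markov's inequality then gives
\[
\mathbb{P}\bigl(|p_a(\lambda_n)-n\pi_a(\vr)|\ge n\eta\bigr)\le2e^{-n\delta\eta/2+o(n)},
\]
and we conclude by the Borel--Cantelli lemma.
\end{proof}

\subsection{Proof of assertion (4)}

After Theorem \ref{LLN} and Lemma \ref{cont}, only the two rational expressions of $\pi_a$ remain to be given.

\emph{In terms of $k$-Schur functions.} Let $P^\circ$ be the restriction of $P$ to $D^\circ\times D^\circ$. Since $\tau$ is finite, $(P^\circ)^n\to0$ and $\mathrm{Id}-P^\circ$ is invertible. Decomposing the trajectories according to their last step, we get
\begin{equation}\label{green}
\pi_a(\vr)=\sum_{y\in D^\circ}(\mathrm{Id}-P^\circ)^{-1}(o,y)\,P(y,z_a).
\end{equation}
By \eqref{P} and Cramer's rule, this is the image under $\varphi_{\vr}$ of a rational fraction in the $k$-Schur functions $Q_x$, whose denominator has nonzero image. The fraction depends only on $a$ and $D^\circ$. In particular, a single fraction serves for all $\vr$ without two consecutive zero coordinates, since then $D^\circ=\T^\circ$.

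\emph{In terms of $\vr$.} Fix a nonempty set $I\subset\{1,\dots,k\}$, and let $U_I$ be the set of $\vr\in\R_{\ge0}^k$ with support $I$. On $U_I$, the determinant $\det(T\,\mathrm{Id}-\Phi_1(\vr))$ is a polynomial in $T$ and the $r_a$, $a\in I$, monic in $T$. It is homogeneous for the degrees $\deg T=1$ and $\deg r_a=|R_a|$, because the $(\kappa,\nu)$ entry of the matrix has degree $|\kappa|+1-|\nu|$.

Let $G(T,\vr)$ be the product of its distinct irreducible factors. The discriminant of $G$ with respect to $T$ is a nonzero homogeneous polynomial. The set where it does not vanish is open and dense in $U_I$ and stable under $\vr\mapsto c\cdot\vr$. So this set meets the face $\Sk\cap U_I$ in a dense open subset $\Omega_I$.

By \eqref{PF}, we have $G(t(\vr e^\theta),\vr e^\theta)=0$ for all $\vr\in U_I$ and all $\theta$. For $\vr\in\Omega_I$, the root $t(\vr)=1$ of $G(\cdot,\vr)$ is simple. Differentiating at $\theta=0$ with Lemma \ref{grad}, we obtain
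\[
\pi_a(\vr)=-\frac{r_a\,\partial_{r_a}G(1,\vr)}{\partial_TG(1,\vr)}\qquad(\vr\in\Omega_I).
\]
So $\pi_a$ is rational on every face. For $I=\{1,\dots,k\}$, the set $\Omega_I$ is open and dense in $\Sk$, so $\pi_a$ is rational on $\Sk$. This completes the proof of Theorem \ref{main}. \qed

\begin{example}
For $k=2$ we have $\T^\circ=\{o\}$, and \eqref{P} gives $\pi=(r_1/2,r_2/2)$ on $\mathcal{S}_2$.

For $k=3$ and $\vr\in\mathcal{S}_3$, put $x=\varphi_{\vr}(Q_{1,2})$ and $y=\varphi_{\vr}(Q_{2,1})$. The relations \eqref{Q} read $x+y=1$, $x^2=r_1+r_2$ and $y^2=r_2+r_3$. Hence $x=(1+r_1-r_3)/2$ and $y=(1-r_1+r_3)/2$. When $xy\ne0$, formula \eqref{green} gives
\[
\pi(\vr)=\frac{(r_1y,\ r_2,\ r_3x)}{4xy-r_1y-r_3x}.
\]
On the face $r_2=0$ we find $\pi_1=\frac13\sqrt{r_1}/(\sqrt{r_1}+\sqrt{r_3})$, an expression invariant under rescaling. It is not rational on the segment $r_1+r_3=1$. So rationality in $\vr$ does depend on the normalization $\varphi_{\vr}(h_1)=1$.
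\end{example}

\section{Two consequences}

\subsection{The drift as a parameter}

The next result is an analogue of the parametrization of central measures by their drift in \cite{LT2}.

\begin{proposition}\label{driftparam}
The map $\pi$ is a homeomorphism from $\Sk$ onto the Euclidean simplex $\Sigma=\{w\in\R_{\ge0}^k\mid\sum_a|R_a|w_a=1\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{cont} and the compactness of $\Sk$, it suffices to prove that $\pi:\Sk\to\Sigma$ is bijective.

Given $w\in\Sigma$, choose $\vr\in\Sk$ maximizing $\vr^{\,w}$. The maximum is positive. Comparing $\vr$ with the point $t(\vr e^\theta)^{-1}\cdot(\vr e^\theta)$ of $\Sk$ gives $\log t(\vr e^\theta)\ge\langle w,\theta\rangle$ for all $\theta$. By Lemma \ref{grad}, $\pi(\vr)=w$.

For injectivity, note first that $\pi_a(\vr)>0$ if and only if $r_a>0$. Indeed $z_a\notin D$ when $r_a=0$, and otherwise every increasing trajectory from $o$ to $z_a$ has positive probability. Two points of $\Sk$ with the same drift can therefore be written $\vr$ and $\vr e^\theta$, and both inequalities in \eqref{sandwich} are then equalities. The supermartingale $u(Y_n)$ has constant expectation, so the convexity inequality applied to \eqref{jensen} is an equality at every point of $D^\circ$ which the walk can visit. By strict convexity,
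\[
2u(1,m)=u(1,m+1)+u(1,m-1)\quad\text{whenever }m\ge1\text{ and }(1,m+1)\in D.
\]
As $u(1,0)=u(1,1)=0$, we get $u(1,m)=0$ for all $(1,m)\in D$. The two morphisms thus agree on $h_1,\dots,h_k$, and are equal.
\end{proof}

\subsection{Totally nonnegative Toeplitz matrices}

\begin{proof}[Proof of Corollary \ref{toeplitz}]
The lower unitriangular Toeplitz matrices of size $k+1$ are the matrices $M=(\varphi(h_{i-j}))$, where $\varphi:\Lk\to\R$ is any morphism. By the Jacobi--Trudi formula, each nonzero $a\times a$ minor of $M$ is some $\varphi(s_{\lambda/\mu})$ with $\lambda\subset R_a$, and the southwest one is $\varphi(s_{R_a})$. In view of Theorem \ref{main}, it suffices to show that $M$ is totally nonnegative if and only if $\varphi$ is nonnegative.

The skew Schur function $s_{\lambda/\mu}$ is a sum of functions $s_\nu$ with $\nu\subset\lambda$, and these are $k$-Schur functions by (F2). So $M$ is totally nonnegative when $\varphi$ is nonnegative.

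Conversely, let $M$ be totally nonnegative. The matrix $M'=(\varphi(e_{i-j}))$ of elementary symmetric functions has entries $(-1)^{i+j}(M^{-1})_{ij}$. It is totally nonnegative by Jacobi's formula for the minors of an inverse. For $(a,m)\in\T^\circ$, the number $\varphi(Q_{a+1,m})$ is the determinant of a submatrix of $M$ which has $\varphi(Q_{a,m})$ as a principal minor. By the dual Jacobi--Trudi formula, the same holds for $\varphi(Q_{a,m+1})$ with $M'$ in place of $M$. The principal minors of an invertible totally nonnegative matrix are positive \cite[Corollary 3.8]{An}, so $\varphi$ satisfies \eqref{star}. Proposition \ref{unique} then gives $\varphi=\varphi_{\vr}$ with $r_a=\varphi(s_{R_a})$.
\end{proof}

\section{Perspectives}

Propositions \ref{ring} and \ref{exist} use only a factorization property and a Pieri rule for a set of generators. The step specific to type $A$ is the closed system \eqref{Q}. We do not know whether the homology rings of other affine Grassmannians, considered in \cite{LR} and \cite{GLT}, contain a finite system of Schubert classes with a similar maximum principle.

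\end{document}
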